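# Critical Exponents from All-Loop Strong-Coupling $\phi^4$-Theory with Several Couplings in $4-\varepsilon$ Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend strong-coupling theory to $\phi^4$-theories with any number of couplings and to any number $L$ of loops. At every nondegenerate fixed point, stable or unstable, the approximants are proved to reproduce the critical exponents through order $\varepsilon^L$. If the renormalization group functions are Borel summable in Watson's sense and $\omega<\varepsilon$ at two loops, the approximants converge for small $\varepsilon$, with error at most $C\exp[-cL(1+\varepsilon L)^{-\omega/\varepsilon}]$. The exponent $\omega$ is not an input. No new numerical values for three dimensions are given.

## I. Introduction

Kleinert's strong-coupling theory obtains critical exponents as limits of perturbation series at infinite bare coupling [1,2]. Kleinert and Schulte-Frohlinde applied it to the O($N$)-symmetric $\phi^4$-theory in $D=4-\varepsilon$ dimensions at five loops [3], and it has recently been used at seven loops [4].

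These calculations involve a single coupling. Their consistency with the $\varepsilon$-expansion was checked order by order, and the convergence law behind the extrapolations of Ref. [3] has not been proved for field theory.

Here we construct the theory for any number of couplings and prove the consistency to all orders (Theorem 1). Under a summability hypothesis, we also prove convergence with an explicit error bound (Theorem 2). To our knowledge both theorems are new even for one coupling.

## II. Summary of Strong-Coupling Theory

Let $f(\lambda)$ have the weak-coupling series $\sum_l a_l\lambda^l$ and a convergent expansion in $z=\lambda^{-1/p}$ at large $\lambda$. The $L$th approximant to $f(\infty)$ is [1–3]

$$f_L^*=\sum_{l=0}^L a_l\binom{L-l+pl}{L-l}\hat g^{\,l}.\tag{2.1}$$

In the notation of Ref. [3], $p=q/2=\rho-1$, and its exact value is $\varepsilon/\omega$. The variational parameter $\hat g$ is placed at an extremum or a turning point of (2.1).

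Formula (2.1) is an order-dependent mapping in the sense of Ref. [5]. The binomial theorem gives

$$f_L^*=[t^L]\,\frac{f(\lambda(t))}{1-t},\qquad \lambda(t)=\frac{\hat g\,t}{(1-t)^p},\tag{2.2}$$

where $[t^L]$ extracts a Taylor coefficient. Thus $f_L^*$ is the sum of the coefficients of $t^0,\dots,t^L$ in $f(\lambda(t))$.

## III. Renormalization Group Functions and Critical Exponents

Consider real fields $\phi_i$ with the bare interaction $(4\pi)^2\lambda_B^{ijkl}\phi_i\phi_j\phi_k\phi_l/4!$. The coupling tensor ranges over an $n$-dimensional space that is closed under renormalization. In minimal subtraction, the renormalized couplings $g$ have

$$\beta(g)=-\varepsilon g+\sum_{k\ge1}\beta_k(g).\tag{3.1}$$

The $k$-loop term $\beta_k$ is homogeneous of degree $k+1$ and independent of $\varepsilon$.

Critical exponents are fixed-point values of $\varepsilon$-independent series $F(g)=\sum_{k\ge0}F_k(g)$, with $F_k$ of degree $k$. Examples are $\eta$, $\eta_m$, $\nu=1/(2-\eta_m)$, $\gamma=\nu(2-\eta)$, and the entries of the matrix $D\beta+\varepsilon$. Here $D$ denotes the derivative.

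Put $g=\varepsilon u$, and write the dimensionless bare couplings as $g_B=\varepsilon\lambda w$, with a scalar $\lambda$ and a direction $w$. The renormalized couplings $u=\Phi(\lambda w)$ are determined by

$$\lambda\partial_\lambda\Phi=V(\Phi),\qquad V(u)=u-\sum_{k\ge1}\varepsilon^{k-1}\beta_k(u),\qquad \Phi=\lambda w+O(\lambda^2).\tag{3.2}$$

Let $u_0=\beta_1(u_0)\neq0$ be a real one-loop fixed point, and set $K=D\beta_1(u_0)-1$. Homogeneity gives $Ku_0=u_0$. We assume throughout:

**(N)** The remaining eigenvalues $\kappa_2,\dots,\kappa_n$ of $K$ are not in $\{0,1,2,\dots\}$.

They may be negative, and for $n=1$ the condition is empty. Let $\ell$ be the linear form with $\ell K=\ell$ and $\ell(u_0)=1$. Directions are normalized by $\ell(w)=1$. The stability matrix $D\beta(g^*)$ has eigenvalues $\omega=\varepsilon+\dots$ and $\omega_i=\kappa_i\varepsilon+\dots$.

Formula (2.1) cannot be applied along an arbitrary ray. The approach to scaling generally contains the powers $z^{\omega_i/\omega}$, and an unstable fixed point is not approached at all. We therefore let the approximation determine the direction as well. Define the vector

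$$s(\lambda)=\frac{\lambda\partial_\lambda\Phi}{\ell(\Phi)}=\frac{V(\Phi)}{\ell(\Phi)},\tag{3.3}$$

whose coefficients through $\lambda^L$ involve only $\beta_1,\dots,\beta_L$, and require

$$s_L^*(p,\hat g,w)=0.\tag{3.4}$$

These are $n$ polynomial equations for the $n$ unknowns $(p,w)$. The parameter $\hat g$ is chosen by optimizing $\ell(s_L^*)$ at fixed $(p,w)$. A solution $(p_L,w_L)$ gives $\omega_L=\varepsilon/p_L$. The other exponents $F_L^*$ follow by applying (2.1) to $F(\varepsilon\Phi(\lambda w_L))$ with $p=p_L$.

For $n=1$ this is the procedure of Ref. [3]. Tuning $w$ to remove corrections to scaling is in the spirit of improved lattice models [6].

## IV. Two-Loop Results in Closed Form

Equation (3.2) gives $\Phi=\lambda w-\lambda^2\beta_1+\lambda^3\Phi_3+\dots$, where $\Phi_3=\frac12(D\beta_1\,\beta_1-\varepsilon\beta_2)$ and all terms are evaluated at $w$. With $b=\ell(\beta_1)$ and $d=\ell(\Phi_3)$,

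$$s=w+\lambda(bw-2\beta_1)+\lambda^2\left[3\Phi_3-2b\beta_1+(b^2-d)w\right]+\dots.$$

Write $X^\perp=X-\ell(X)w$ and $\rho=1+p$. Equation (3.4) and stationarity yield

$$\hat g=\frac2{\rho b},\qquad \rho=2\sqrt{\frac{2d}{b^2}-1},\qquad 3\Phi_3^\perp=(\rho^2+2)\,b\,\beta_1^\perp .\tag{4.1}$$

The last equation fixes the direction. Setting $w=u_0+\varepsilon w_1+\dots$ and $p=1+p_1\varepsilon+\dots$, we find

$$p_1=-\ell(\beta_2(u_0)),\qquad K(K-1)\,w_1=\beta_2^\perp(u_0).\tag{4.2}$$

For O($N$) symmetry, $p_1=3(3N+14)/(N+8)^2$. Then (4.1) reduces to $\rho=2\sqrt{1+p_1\varepsilon}$, as in Ref. [2].

For the cubic model, with isotropic coupling $g_1$ and cubic coupling $g_2$, the two-loop functions are [7]

$$\beta^{(1)}=-\varepsilon g_1+\tfrac{N+8}3g_1^2+2g_1g_2-\tfrac{3N+14}3g_1^3-\tfrac{22}3g_1^2g_2-\tfrac53g_1g_2^2,$$

$$\beta^{(2)}=-\varepsilon g_2+3g_2^2+4g_1g_2-\tfrac{17}3g_2^3-\tfrac{46}3g_1g_2^2-\tfrac{5N+82}9g_1^2g_2 .$$

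At the cubic fixed point $u_0=\big(\frac1N,\frac{N-4}{3N}\big)$ we have $\ell(u)=3N(2u_1+u_2)/(N+2)$ and

$$\kappa_2=\frac{N-4}{3N},\qquad p_1=\frac{(N-1)(17N^2-4N+212)}{27N^2(N+2)}.\tag{4.3}$$

So (N) holds and $p_1>0$ for all $N\ge2$ except $N=4$.

## V. Extension to All Loops

The following result concerns the perturbative coefficients alone and needs no summability assumption.

**Theorem 1.** *Assume (N) and let $L\geq2$.*

*(a) For small $\varepsilon$ and $\hat g$ near 1, Eq. (3.4) has exactly one solution near $(1,u_0)$.*

*(b) Let $j=1$ (extrema) or $j=2$ (turning points), with $j<L$. On this solution, $\partial_{\hat g}^{\,j}\ell(s_L^*)=0$ has exactly $L-j$ roots near $\hat g=1$, counted with multiplicity. All of them are $1+O(\varepsilon)$, and at least one is real if $L-j$ is odd.*

*(c) For any $\hat g=1+O(\varepsilon)$, which may be chosen separately for $s$ and $F$, the quantities $\omega_L$ and $F_L^*$ agree with the $\varepsilon$-expansions of $\omega$ and $F(g^*)$ through order $\varepsilon^L$.*

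Part (b) guarantees an extremum for even $L$ and a turning point for odd $L$. This is the alternation observed in Ref. [3].

### A. Polynomial form of the flow

Put $\hat g=e^\mu$. A formal series in $\varepsilon,\mu$ with coefficients polynomial in $t$ has *excess* $E$ if each monomial $\varepsilon^k\mu^jt^i$ satisfies $i\le k+j+E$. Excesses add under multiplication. We write $O_L$ for terms of total degree at least $L$ in $(\varepsilon,\mu)$.

**Lemma 1.** *There are formal series $p_*=1+O(\varepsilon)$ and $w_*=u_0+O(\varepsilon)$, with $\ell(w_*)=1$, such that*

$$U(t)=\Phi\big(w_*\,t(1-t)^{-p_*}\big)$$

*has excess 1. Moreover $\varepsilon U(1)=g^*$ and $p_*=\varepsilon/\omega$.*

*Proof.* In the variable $t$, Eq. (3.2) reads

$$t(1-t)\,U'=\big[1+(p_*-1)t\big]V(U).\tag{5.1}$$

We seek $U=t\sum_k\varepsilon^kP_k(t)$ and $p_*=\sum_k p_k\varepsilon^k$, starting from $P_0=u_0$ and $p_0=1$. Suppose that $\deg P_i\le i$ has been achieved for $i<k$.

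If $U$ has excess 1, then $\varepsilon^{m-1}\beta_m(U)$ has excess 2 for every $m$, while $(p_*-1)t$ has excess 0. The lower orders therefore contribute to the order $\varepsilon^k$ of (5.1) a polynomial of degree at most $k+2$. It is divisible by $t^2$, since $tU'-U$ and $V(U)-U$ are. Dividing by $t^2$ leaves

$$(1-t)P_k'+KP_k-p_k(1-t)u_0=R_k(t),\qquad\deg R_k\le k,\tag{5.2}$$

with $R_k$ known.

On the coefficient of $(1-t)^i$, the operator $(1-t)\partial_t+K$ acts as $K-i$. By (N) this is invertible unless $i=1$, where its kernel is spanned by $u_0$ and its range is $\ker\ell$. Hence $p_k$ is fixed by solvability, and a solution with $\deg P_k\le k$ exists. We use the kernel to impose $\ell(P_k(0))=0$.

Set $w_*=U'(0)$. A formal solution of (3.2) is determined by its linear term, so $U$ has the stated form. At $t=1$, Eq. (5.1) gives $V(U(1))=0$, and its derivative gives

$$DV(U(1))\,U'(1)=-U'(1)/p_*.$$

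Since $D\beta=-\varepsilon DV$ and $U'(1)=u_0+O(\varepsilon)$, we obtain $\omega=\varepsilon/p_*$. ∎

By the lemma, $F(\varepsilon U)$ has excess 0. The series $\ell(U)/t=1+O(\varepsilon)$ and its inverse also have excess 0, so $s$ has excess 1.

Changing $\hat g$ from 1 to $e^\mu$ applies $\exp(\mu\lambda\partial_\lambda)$, where

$$\lambda\partial_\lambda=\frac{t(1-t)}{1+(p_*-1)t}\,\partial_t .$$

This operation preserves both the excess and the value at $t=1$. By (2.2), an approximant differs from that value only by the coefficients of $t^i$ with $i>L$. Consequently

$$s_L^*(p_*,e^\mu,w_*)=O_L,\qquad F_L^*(p_*,e^\mu,w_*)=F(g^*)+O_{L+1}.\tag{5.3}$$

### B. Exponent $\omega$

At $\varepsilon=0$ and $w=u_0$ we have $\Phi=u_0\lambda/(1+\lambda)$ and $s=u_0/(1+\lambda)$. Thus

$$s_L^*(1,\hat g,u_0)=(1-\hat g)^Lu_0 .\tag{5.4}$$

We compute the Jacobian at $\hat g=1$. A change of $p$ gives $\partial_ps=t(1-t)\log(1-t)\,u_0$.

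For a change $\delta w\in\ker\ell$, the linearized flow has the solution $\delta\Phi=t(1-t)^K\delta w$. It lies in $\ker\ell$, so $\delta s=(1-t)\,\partial_t\delta\Phi$. Equation (2.2) now gives

$$\delta s_L^*=-\frac{\delta p}{L-1}\,u_0+(-1)^L(L+1)\binom KL\delta w.\tag{5.5}$$

By (N), the matrix $\binom KL=K(K-1)\cdots(K-L+1)/L!$ is invertible on $\ker\ell$. The implicit function theorem proves (a), with a solution holomorphic in $(\varepsilon,\mu)$. Together with (5.3), it also gives

$$(p_L,w_L)=(p_*,w_*)+O_L.\tag{5.6}$$

For $\mu=O(\varepsilon)$ this implies $\omega_L-\omega=O(\varepsilon^{L+1})$.

Let $G(\varepsilon,\mu)$ be $\partial_{\hat g}^{\,j}\ell(s_L^*)$ evaluated on the solution. Equations (5.3) and (5.6) give $G=O_{L-j}$. Equation (5.4) gives $G(0,\mu)=c_j\mu^{L-j}+\dots$ with $c_j\ne0$.

This term dominates $G$ for $C|\varepsilon|\le|\mu|\le1/C$, if $C$ is large enough. By Rouché's theorem there are exactly $L-j$ small roots, all with $|\mu|<C|\varepsilon|$. For odd $L-j$, the function $G$ changes sign on the real axis. This proves (b).

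### C. Exponents $\nu$, $\eta$, $\gamma$ and $\omega_i$

The polynomial $F_L^*-F_0$ is divisible by $\varepsilon$. Replacing $(p_*,w_*)$ by $(p_L,w_L)$ therefore changes it by $O(\varepsilon^{L+1})$. Part (c) follows from (5.3). ∎

Optimizing $F_L^*$ itself also gives $\hat g=1+O(\varepsilon)$. If $F_1(u_0)\ne0$, the leading term of $F_L^*-F_0$ is

$$\varepsilon F_1(u_0)\left[1-(1-\hat g)^L\right],$$

and the Rouché argument applies unchanged. For $\eta$, where $F_1=0$ and $F_2(u_0)\neq0$, the leading term is

$$\varepsilon^2F_2(u_0)\left[1-L(1-\hat g)^{L-1}+(L-1)(1-\hat g)^L\right],$$

and the argument applies with $L-1$ in place of $L$.

Finally, taking $F=D\beta+\varepsilon$ gives $\omega_i$ through order $\varepsilon^L$ for every simple eigenvalue $\kappa_i$.

## VI. The Limit of Infinitely Many Loops

To discuss convergence, the series must represent functions. We assume Watson's criterion for Borel summability.

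**(W)** There are $\theta\in(\pi/2,\pi)$, $r>0$ and a complex neighborhood $\mathcal W$ of $u_0$ in the hyperplane $\ell=1$ with the following property. The $\varepsilon$-independent functions $\beta(g)+\varepsilon g$ and $F(g)$ are holomorphic for

$$g=\chi v,\qquad 0<|\chi|<r,\qquad|\arg\chi|<\theta,\qquad v\in\mathcal W,$$

and real for real $g$. For every $L\geq0$, their remainders after $L$ loops are bounded by $CA^LL!\,|\chi|^{L+2}$ and $CA^LL!\,|\chi|^{L+1}$, respectively.

This hypothesis is unproved for the $\phi^4$-theory. It allows $r$ and $\theta-\pi/2$ to be arbitrarily small.

**Theorem 2.** *Assume (N), (W) and $p_1>0$. There is $R_0>0$ such that, for each $R_1\in(0,R_0]$, there are positive constants $\varepsilon_0,L_0,C,c$ with the following property. For $0<\varepsilon\le\varepsilon_0$, $L\ge L_0$ and*

$$R_1\le(1+\varepsilon L)\,\hat g\le R_0,\tag{6.1}$$

*Eq. (3.4) has an isolated real solution with*

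$$|\omega_L-\omega|+|F_L^*-F(g^*)|\le C\exp\!\left[-\frac{c\,L}{(1+\varepsilon L)^{\omega/\varepsilon}}\right].\tag{6.2}$$

*The parameter $\hat g$ may be chosen anywhere in (6.1), separately for $s$ and $F$.*

Below, the constants $C,c,k_i$ are independent of $\varepsilon$ and $L$, and $C,c$ may change from line to line. From now on $p_*,w_*$ are numbers, defined in Lemma 2.

### A. The exact trajectory

Write $\Phi=\lambda e^hv$ with $\ell(v)=1$, and let $B(\chi,v)=[\beta(\chi v)+\varepsilon\chi v]/\chi^2$. Equation (3.2) becomes

$$\frac{dh}{d\lambda}=-e^h\ell(B),\qquad\frac{dv}{d\lambda}=-e^h\big[B-\ell(B)v\big],\qquad\chi=\varepsilon\lambda e^h,\tag{6.3}$$

with $(h,v)=(0,w)$ at $\lambda=0$. Also $s=v-\lambda e^hB$.

By (W) and Cauchy's estimates, the right-hand sides of (6.3) are bounded and Lipschitz in $(h,v)$ on slightly smaller domains, down to $\lambda=0$. So (6.3) defines $\Phi$ beyond perturbation theory. Fix $\theta_1\in(\pi/2,\theta)$.

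**Lemma 2.** *For small $\varepsilon$ there are a fixed point $u_*=g^*/\varepsilon$ near $u_0$, an exponent $p_*=\varepsilon/\omega=1+p_1\varepsilon+O(\varepsilon^2)$ and a real direction $w_*$ such that, uniformly in $\varepsilon$:*

*(i) $\Phi(\lambda w_*)$ is holomorphic for $|\arg\lambda|\le\theta_1$. Its values $v$ and $\arg\chi$ keep a fixed distance from the limits in (W), and $c\min(1,|\lambda|)\le|\ell(\Phi)|\le C$.*

*(ii) For large $|\lambda|$ it equals a function $P(z)=u_*+\tau z+\dots$, holomorphic in a fixed disc in $z=\lambda^{-1/p_*}$, with $\tau$ close to $-u_0$.*

*Proof.* Near $u_0$ we have $V=u-\beta_1-\varepsilon\beta_2+O(\varepsilon^2)$. The implicit function theorem gives $u_*$, and first-order eigenvalue perturbation theory gives $p_*$.

The matrix $\Omega=-p_*DV(u_*)$ tends to $K$ and has the simple eigenvalue 1. Let $\tau$ be its eigenvector with $\ell(\tau)=-1$, and solve $zP'=-p_*V(P)$ by a power series. The $i$th coefficient is $(i-\Omega)^{-1}$ applied to a polynomial in the earlier ones.

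By (N), the inverses $(i-\Omega)^{-1}$, $i\ge2$, are bounded uniformly in $i$ and $\varepsilon$. Thus $P-u_*$ is majorized by the solution of $\hat P=Cz+C\hat P^2/(1-C\hat P)$, as in Poincaré's classical argument. The series converges in a fixed disc, and it tends there to $u_0/(1+z)$ as $\varepsilon\to0$.

At $\varepsilon=0$ the whole trajectory is $h=-\log(1+\lambda)$, $v=u_0$. It satisfies (i), because $|\arg[\lambda/(1+\lambda)]|\le|\arg\lambda|$.

Now continue $P$ inward along rays by (6.3). Only a compact range of $\lambda$ remains, so continuous dependence on $\varepsilon$ gives (i). The solution has a real limit $(h_0,w_*)$ at $\lambda=0$, with $h_0$ small. Rescaling $\lambda$ removes $h_0$. ∎

Put $M=L\hat g^{1/p_*}$. By (6.1), $M$ is comparable to $L(1+\varepsilon L)^{-\omega/\varepsilon}$. Taking $R_0\leq1$, we have

$$c\min(L,1/\varepsilon)\le M\le L,\qquad\log L\le CM^2 .\tag{6.4}$$

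The last bound is clear for $\varepsilon L\le1$. Otherwise it follows from $\varepsilon M\ge c(\varepsilon L)^{1-1/p_*}$ and $1-1/p_*\ge c\varepsilon\ge c/M$. Choosing $\varepsilon_0$ small and $L_0$ large makes $M$ as large as needed.

### B. Integral representation

Let $f$ stand for $s$ or $F(\varepsilon\Phi)$. We allow complex parameters in the ball

$$|p-p_*|+|w-w_*|\le M^{-k_1},\tag{6.5}$$

where $k_1$ will be taken large.

*Truncation.* Let $f^{(L)}$ be defined like $f$, but with $B$ and $F$ replaced by their $L$-loop polynomials. Its Taylor coefficients through $\lambda^L$ are the $a_l$.

For $|\chi|\le1/(eAL)$, hypothesis (W) bounds these polynomials by geometric series, uniformly in $L$. In the sector, they differ from $B$ and $F$ by $O(e^{-L})$.

Choose a small constant $\lambda_0$. Picard iteration in (6.3) shows that $f^{(L)}$ is holomorphic and bounded in the full disc $|\lambda|\le\lambda_0/(1+\varepsilon L)$. Gronwall's inequality gives

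$$|f-f^{(L)}|\le Ce^{-L}\tag{6.6}$$

on the part of that disc with $|\arg\lambda|\le\theta_1$.

*Contour.* We split the contour into weak- and strong-coupling parts, following the strategy of Ref. [8]. Fix $\varphi>\pi/2$ and $r_0\le1/4$ so that $p_*\varphi+\arcsin r_0$ stays below $\theta_1$ by a fixed margin. Let $t_0=|1-r_0e^{i\varphi}|>1$.

The region $\{|t|<t_0,\ |1-t|>r_0\}$ contains 0 and avoids the cut $t\ge1$. For small $R_0$, the function $\lambda(t)$ maps its closure into the disc above. Hence (2.2) is the integral

$$f_L^*=\frac1{2\pi i}\oint\frac{f^{(L)}(\lambda(t))}{(1-t)\,t^{L+1}}\,dt$$

around its boundary.

The arc $|t|=t_0$ contributes $O(t_0^{-L})$. On the other arc, $1-t=r_0e^{i\psi}$ with $|\psi|\le\varphi$, we have $|t|\ge3/4$. By (6.6), replacing $f^{(L)}$ by $f$ there costs $O\big((4/3e)^L\big)$.

We next push this arc inward through the region $1/L\le|1-t|\le r_0$, $|\arg(1-t)|\le\varphi$. In this region (6.4) and (6.5) give $(1-t)^{p_*-p}=1+O(M^{2-k_1})$. Therefore $|\arg\lambda|\le\theta_1$ and $|\lambda|\le CM^2$.

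The matrix $DV$ is bounded near the trajectory of Lemma 2. Gronwall's inequality, applied in $\lambda$ up to $\lambda_0$ and in $\log\lambda$ beyond it, shows that changing $w_*$ to $w$ moves the trajectory by at most $CM^{k_0}|w-w_*|$. For $k_1>k_0+2$, the function $f$ thus remains holomorphic and bounded throughout the deformation.

With $1-t=\zeta/L$, the result is

$$f_L^*=\mathcal I[f]+O(e^{-cL}),\qquad\mathcal I[f]=\frac1{2\pi i}\int_{\mathcal H}f\,\Big(1-\frac\zeta L\Big)^{-L-1}\frac{d\zeta}\zeta .\tag{6.7}$$

The contour $\mathcal H$ runs along a ray from $r_0Le^{-i\varphi}$ to $e^{-i\varphi}$, along the unit circle through 1, and out to $r_0Le^{i\varphi}$. On it, the factor $(1-\zeta/L)^{-L-1}$ is bounded by $Ce^{-c|\zeta|}$ and tends pointwise to $e^\zeta$.

In particular, $f_L^*$ is bounded on the ball (6.5). By Cauchy's estimates, its first and second parameter derivatives on half that ball are $O(M^{k_1})$ and $O(M^{2k_1})$. Likewise, (6.7) may be differentiated there with error $O(e^{-cM})$.

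### C. Convergence at the exact parameters

At $(p_*,w_*)$ we have $z=(\zeta/M)\,t^{-1/p_*}$. By Lemma 2(ii), $f$ is holomorphic in a disc $|\zeta|\le\delta M$ with a fixed $\delta>0$.

Close the part of $\mathcal H$ inside this disc by the arc $|\zeta|=\delta M$, $|\arg\zeta|\ge\varphi$. On that arc and on the remaining rays, the kernel is $O(e^{-c|\zeta|})$. The residue at $\zeta=0$ gives

$$\mathcal I[f]=f|_{z=0}+O(e^{-cM}).\tag{6.8}$$

Hence $s_L^*=O(e^{-cM})$ and $F_L^*=F(g^*)+O(e^{-cM})$ at the exact parameters.

The same argument applies to $\dot s=\lambda\partial_\lambda s$, which is bounded, is holomorphic at $z=0$, and vanishes there. Thus

$$\mathcal I[\dot s]=O(e^{-cM}).\tag{6.9}$$

### D. Self-consistent determination of $\omega$ and $w$

It remains to invert the Jacobian $J$ of $s_L^*$ with respect to $(p,w)$ at $(p_*,w_*)$. Write $S(u)=V(u)/\ell(u)$ and $\xi=\ell(u_*)$. Then $DS(u_*)=-\Omega/(p_*\xi)$, and Lemma 2 gives

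$$\|DS(\Phi)\|\le C(1+|z|)^2,\qquad|\dot s|\le C|z|,\qquad\dot s=\frac{\tau z}{p_*^2\xi}+O(z^2).$$

We use Hankel's formula $\frac1{2\pi i}\int e^\zeta\zeta^{x-1}d\zeta=1/\Gamma(1-x)$. Its derivative at $x=1$ gives $\frac1{2\pi i}\int e^\zeta\log\zeta\,d\zeta=-1$. Below, $o(1)$ refers to $M\to\infty$, uniformly in $\varepsilon$.

*Variation of $p$.* We have $\partial_ps=(\log L-\log\zeta)\,\dot s$. The term with $\log L$ is exponentially small by (6.4) and (6.9). Dominated convergence in the other term yields

$$\partial_ps_L^*=\frac1M\left[\frac{\tau}{p_*^2\xi}+o(1)\right].\tag{6.10}$$

*Variation of $w$.* The variation of the trajectory satisfies

$$z\partial_z\delta\Phi=-p_*DV(\Phi)\,\delta\Phi=[\Omega+O(z)]\,\delta\Phi .$$

Let $T$ be the fundamental matrix of this equation with $T=1$ at $z=1/M$. Since $DV$ is bounded, $T$ grows on $\mathcal H$ at most like a fixed power of $|\zeta|$. At fixed $\zeta$ we have $T=\zeta^\Omega+o(1)$. Dominated convergence gives

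$$\mathcal I[DS(\Phi)\,T]=-\frac1{p_*\xi}\,\frac{\Omega}{\Gamma(1-\Omega)}+o(1).\tag{6.11}$$

Let $H$ be the $\Omega$-invariant complement of $\tau$. By (N), the matrix $\Omega/\Gamma(1-\Omega)$ has a uniformly bounded inverse on $H$. At $z=1/M$ we have $V(\Phi)=-[\tau+o(1)]/(p_*M)$, so there we can decompose

$$\delta\Phi=Y+\sigma V(\Phi),\qquad Y\in H .$$

We need to compare $Y$ with $\delta w$. At $\lambda=\lambda_0$, Eq. (6.3) shows that the map

$$(\delta w,\sigma')\mapsto\delta\Phi+\sigma'V(\Phi)$$

is $\lambda_0$ times a small perturbation of the isomorphism $(\delta w,\sigma')\mapsto\delta w+\sigma'w_*$. Both terms solve the linearized flow. Transport to $z=1/M$ therefore changes the norms of this map and of its inverse by at most $CM^{k_0}$.

Since $Y$ is the image of $(\delta w,-\sigma)$, the map $\delta w\mapsto Y$ is a bijection onto $H$, and

$$|\delta w|\le CM^{k_0}|Y|,\qquad|\sigma|\le CM^{k_0}|Y|.$$

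The part $\sigma V(\Phi)$ contributes $\sigma\mathcal I[\dot s]$, which is negligible by (6.9). Combining (6.10) and (6.11),

$$J(\delta p,\delta w)=\frac{\delta p}M\,\frac{\tau}{p_*^2\xi}-\frac1{p_*\xi}\frac{\Omega}{\Gamma(1-\Omega)}\,Y+o(1)\Big(\frac{|\delta p|}M+|Y|\Big).$$

The two leading terms lie in complementary subspaces. Hence $\|J^{-1}\|\le M^{k_2}$ for a constant $k_2$.

*Solution.* Consider the map

$$(p,w)\mapsto(p,w)-J^{-1}s_L^*(p,\hat g,w)$$

on the ball of radius $M^{-2k_1-k_2-1}$ about $(p_*,w_*)$. By the bound on second derivatives, it has Lipschitz constant at most $1/2$. By (6.8), it displaces the center by $O(e^{-cM})$. It therefore maps the ball into itself, and it preserves real points.

Equation (3.4) thus has exactly one solution in this ball. The solution is real and lies within $O(e^{-cM})$ of $(p_*,w_*)$. The bound $O(M^{k_1})$ on the derivatives of $F_L^*$, together with (6.8), gives (6.2). ∎

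### E. Comparison with Previous Results

The bound (6.2) decreases geometrically in $L$ up to $L\sim1/\varepsilon$. Beyond that it takes the form $\exp(-c'L^{1-\omega/\varepsilon})$, which at $\varepsilon=1$ is the form used for extrapolation in Ref. [3].

Smallness of $\varepsilon$ entered only through Lemma 2 and the following conditions:

- the eigenvalue $\omega$ is simple, and $\omega_i/\omega\notin\{0,1,2,\dots\}$;
- $1<\varepsilon/\omega<2\theta_1/\pi$.

The proof therefore also applies at $\varepsilon=1$ if these conditions hold and $\beta$ and $F$ continue holomorphically along a trajectory with the properties in Lemma 2. We do not establish this. Nonanalytic terms at the fixed point, of the kind discussed in Ref. [9], would violate property (ii).

The closest rigorous work is that of Guida, Konishi and Suzuki [8]. They proved convergence for the anharmonic oscillator and gave sufficient conditions for other functions of one coupling, with the mapping exponent prescribed. Here the exponent and the $n-1$ coupling ratios are outputs, and for small $\varepsilon$ the required analyticity at strong coupling is derived from (W). As in their theorems, $\hat g$ is confined to a range that scales with the order. We do not prove that the unrestricted optimum lies in (6.1).

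Agreement with the $\varepsilon$-expansion had been verified for one coupling at two, three and five loops [2,10,3]. Theorem 1 covers all orders and every fixed point satisfying (N). Models with several couplings have usually been resummed by Borel methods, as in Ref. [11]. Equation (3.4) makes the six-loop functions of the general scalar theory [12] accessible to strong-coupling theory, with no input from large-order behavior.

We have not improved the numerical exponents in three dimensions. The seven- and eight-loop resummations [4,9] and the conformal bootstrap, which gives $\nu=0.62997097(12)$ for $N=1$ [13], remain the reference values. Nor do we claim that (6.2) is faster than conformal Borel resummation, which rests on a stronger analyticity assumption than (W).

### F. Conclusion

Requiring the vector $s_L^*$ to vanish extends strong-coupling theory to all nondegenerate fixed points of quartic scalar theories. At $L$ loops the exponents are exact through $\varepsilon^L$. Under Watson's criterion and for small $\varepsilon$, they converge as in (6.2) whenever $p_1>0$. This includes the O($N$) fixed points with $N\ge0$ and the cubic fixed points with $N\geq2$, $N\ne4$.
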